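\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title[Asymptotically perfect bases]{Asymptotically Perfect Bases for Finite Simple Groups of Large Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

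\begin{document}

\begin{abstract}
The counting bound in Rohrbach's problem is asymptotically exact for finite simple groups of large rank. For every fixed $h\geq2$, if $G$ is an alternating group or a finite simple classical group of sufficiently large dimension, then there is a subset $A\subseteq G$ with
\[
A^h=G\qquad\text{and}\qquad |A|=(1+o(1))|G|^{1/h}.
\]
For a classical group of dimension $n$ over $\F_q$, the relative error is at most $q^{-cn}$, where $c>0$ depends only on $h$. In particular, these groups have Cayley digraphs of every fixed diameter that asymptotically attain the Moore bound.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ and an integer $h\geq2$, let $b_h(G)$ be the least size of a subset $A\subseteq G$ with $A^h=G$. Counting words gives $b_h(G)\geq|G|^{1/h}$. Rohrbach's problem of 1937 \cite{Rohrbach} asks whether this bound is correct up to a factor depending only on $h$.

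Kozma and Lev proved $b_2(G)\leq(4/\sqrt3)|G|^{1/2}$ for every finite group \cite{KL92}. For general $h$, the nilpotent case is due to Jia \cite{Jia}, and Kozma and Lev obtained the factor $2h-1$ for solvable and alternating groups \cite{KL94}. Yang recently answered the question affirmatively for all finite groups \cite{Yang}. His argument gives the factor $2h-1$ for linear groups and at most $6h-5$ for the other classical groups. The bounds in \cite{KL92,KL94,Yang} come from a decomposition $G=A_1\cdots A_h$ by adding the sizes of the factors, and this sum is never less than $h|G|^{1/h}$.

The true size of $b_h(G)$ is a finer question. In an abelian group the order of the letters in a word is lost, which forces a factor of about $(h!)^{1/h}$. Jia and Shen, building on work of Davis, showed that this is the correct asymptotic factor for cyclic groups \cite{JiaShen}. The question is also a form of the degree--diameter problem, since $A^h=G$ gives a Cayley digraph of diameter at most $h$, and $|A|^h$ is the leading term of its Moore bound. Specially chosen groups are known to approach the Moore bound in diameters two and three \cite{SS,BSS}. The Cayley digraphs of degree $d$ and odd diameter $h$ in \cite{AV} have about $2h(d/2)^h$ vertices. For graphs not required to be Cayley graphs, Cames van Batenburg and Korsky attained the bound asymptotically in every diameter \cite{CK}.

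The following theorem determines $b_h(G)$ asymptotically for all finite simple groups of large rank. It appears to be new even for $h=2$.

\begin{theorem}\label{thm:main}
For every $h\geq2$ there is an integer $r_0$ such that
\[
b_h(G)=(1+o(1))|G|^{1/h}
\]
as $|G|\to\infty$, where $G$ ranges over the alternating groups and the finite simple groups of Lie type of rank at least $r_0$.
\end{theorem}

Thus every element of $G$ is a product of $h$ elements of $A$, and almost every element is such a product in exactly one way. The proof needs the rank to be large compared with $h$. Whether the conclusion holds for the remaining simple groups, such as $\PSL_2(p)$ with $h$ large, is not decided here.

Most of the work concerns the classical groups, where the estimate is uniform in the field.

\begin{theorem}\label{thm:classical}
For every $h\geq2$ there are $c>0$ and $n_0$ such that every finite simple classical group $G$ of dimension $n\geq n_0$ over $\F_q$ satisfies
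\[
b_h(G)\leq(1+q^{-cn})|G|^{1/h}.
\]
\end{theorem}

In a decomposition $G=A_1\cdots A_h$ the factors may be unrelated, whereas here one set must serve in all $h$ positions. Each family below has an efficient factorization of almost all of $G$ into $h$ conjugates of one set and one additional factor. The main tool, Lemma~\ref{lem:lift}, shares the cost of the additional factor equally among the $h$ positions. The elements that are missed are then covered by Yang's theorem.

Section~2 proves the general lemmas. Section~3 applies them to the linear groups. Section~4 constructs a unipotent factorization of the other classical groups that is efficient over every finite field, and Section~5 turns it into a basis. Section~6 deals with the alternating groups, and Section~7 assembles the proofs.

\section{General covering lemmas}

Throughout, $h\geq2$ is fixed. Implied constants, and the meaning of ``large'', depend only on $h$ unless stated otherwise. A product of subsets is \emph{exact} if each of its elements has only one expression.

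Theorem~1.1 and Lemma~2.2 of \cite{Yang} together give the following statement. There is an absolute constant $c_0$ such that, if $H_1,H_2$ are subgroups of a finite group $G$ and the real numbers $x_1,\ldots,x_h\geq1$ have product $|H_1||H_2|$, then
\begin{equation}\label{eq:yang}
H_1H_2\subseteq B_1\cdots B_h\qquad\text{for some }B_i\subseteq G\text{ with }|B_i|\leq c_0x_i.
\end{equation}

\begin{lemma}\label{lem:rest}
Let $H_1,H_2\leq G$, and let $T,T'$ be nonempty subsets of $G$. Suppose that
\[
|T|,|T'|\leq\mu,\qquad |T||H_1||H_2||T'|\leq\mu^h.
\]
Then $TH_1H_2T'\subseteq B^h$ for some $B\subseteq G$ with $|B|=O(\mu)$.
\end{lemma}

\begin{proof}
The $h$ numbers $\mu/|T|,\mu,\ldots,\mu,\mu/|T'|$ are at least $1$, and their product is at least $|H_1||H_2|$. Decrease them to numbers $x_i\geq1$ with product $|H_1||H_2|$ and apply \eqref{eq:yang}. The union of $TB_1,B_2,\ldots,B_{h-1},B_hT'$ is the required set.
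\end{proof}

\begin{definition}\label{def:slice}
Let $J\leq C$ be finite groups and let $\varphi:J\to K$ be a surjective homomorphism. A \emph{slice} of $C$ is a set $Yt$, where $t\in C$ and $\varphi$ maps $Y\subseteq J$ bijectively onto $K$.
\end{definition}

The next proof uses a de Bruijn digraph on $C$ whose expansion survives an arbitrary translation after each step. On the cyclic coordinate it is the generalized de Bruijn digraph $y\mapsto vy+a$; see \cite{II}.

\begin{lemma}\label{lem:lift}
Let $J\leq C\leq G$, and let $\varphi$ be a homomorphism from $J$ onto $K=L^{h-1}\times Z$, where $L$ is a finite group and $Z$ is cyclic. Let $e$ be a positive integer with $e^{2h}\leq|Z|$. Let $\Delta\subseteq G$, and for each $d\in\Delta$ let $C_d\subseteq C$ be covered by at most $e|L|$ slices. Define
\[
D=\bigcup_{d\in\Delta}CdC,\qquad D_0=\bigcup_{d\in\Delta}C_d\,d\,C.
\]
Then there is $A\subseteq G$ such that $A^h\supseteq D_0D^{h-1}$ and
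\[
|A|\leq\bigl(1+O(1/e)\bigr)|\Delta||C|\bigl(e|L||K|\bigr)^{1/h}.
\]
\end{lemma}

\begin{proof}
Identify $Z$ with $\Z/z\Z$. Let $v$ be the least positive multiple of $e$ with $v^h\geq ez$. Since $(ez)^{1/h}\geq e^2$,
\begin{equation}\label{eq:v}
v\leq(1+1/e)(ez)^{1/h},\qquad v^{h-1}/z\leq2^he/v\leq2^h/e.
\end{equation}
Choose representatives $t$ for the cosets $Jt$ in $C$, and extend $\varphi$ to a function on $C$ by $\varphi(jt)=\varphi(j)$. This function is bijective on every slice. For $d\in\Delta$, choose slices
\[
\Lambda_d(x,i)\qquad(x\in L,\ 0\leq i<e)
\]
that cover $C_d$, with repetitions allowed.

Let $b\in C$ and write $\varphi(b)=(x_1,\ldots,x_{h-1};y)$. The residue $vy\pmod{ez}$ is well defined because $e\mid v$. Write $b\to_db'$ if there are $x_0\in L$ and integers $a,i,y'$ with
\[
0\leq a<v,\quad 0\leq i<e,\quad iz\leq y'<(i+1)z+v^{h-1},\quad y'\equiv vy+a\pmod{ez},
\]
such that
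\[
b'\in\Lambda_d(x_{h-1},i),\qquad \varphi(b')=(x_0,\ldots,x_{h-2};\,y'\bmod z).
\]
Define
\[
A=\{b'db^{-1}:d\in\Delta,\ b\to_db'\}.
\]
There are $e(z+v^{h-1})$ pairs $(i,y')$. For each of them the congruence has $v/e$ solutions $(y,a)$, since $vy+a$ runs once through $[0,vz)$ for $0\leq y<z$. Each $y$ belongs to $|C|/z$ elements $b$, and there are $|L|$ choices of $x_0$. Hence
\[
|A|\leq|\Delta||C||L|\,v\,(1+v^{h-1}/z),
\]
and \eqref{eq:v} gives the stated bound.

For $0\leq j<h$, call a subset of one coset $Jt$ a \emph{$j$-window} if its image under $\varphi$ has the form
\[
L^j\times\{x_{j+1}\}\times\cdots\times\{x_{h-1}\}\times\{y,y+1,\ldots,y+v^j-1\}.
\]
If $t$ is a chosen representative, $b\in Jt$ and $c\in C$, then $\varphi(bc)=\varphi(b)\varphi(tc)$. So every right translate of a $j$-window is a $j$-window.

As $b$ runs through a $j$-window and $a$ varies, the residues $vy+a$ include $v^{j+1}$ consecutive residues modulo $ez$, independently of the coordinates in $L$. Suppose that $j\leq h-2$. Represent the first of these residues by $y_0\in[0,ez)$, and let $i=\lfloor y_0/z\rfloor$. All of $y_0,\ldots,y_0+v^{j+1}-1$ are admissible values of $y'$ for this $i$, and $x_{h-1}$ is constant. The $d$-successors of the window therefore contain a $(j+1)$-window inside $\Lambda_d(x_{h-1},i)$. If $j=h-1$, then all coordinates in $L$ are free and all residues modulo $ez$ occur. In this case the $d$-successors contain every $\Lambda_d(x,i)$, and hence $C_d$.

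An element of $D_0D^{h-1}$ has the form
\[
g=c_0d_1c_1d_2\cdots d_hc_h,\qquad d_i\in\Delta,\quad c_i\in C,\quad c_0\in C_{d_1}.
\]
Consider the sequences satisfying
\[
b_h=c_h^{-1},\qquad b_i\to_{d_i}b_i'\quad(1\leq i\leq h),\qquad b_i=b_{i+1}'c_i^{-1}\quad(1\leq i<h).
\]
A singleton is a $0$-window. By descending induction, the attainable values of $b_i$ contain an $(h-i)$-window. Thus some sequence has $b_1'=c_0$, and then
\[
g=(b_1'd_1b_1^{-1})\cdots(b_h'd_hb_h^{-1})\in A^h.\qedhere
\]
\end{proof}

For the classical groups the following form is convenient.

\begin{lemma}\label{lem:vector}
Let $N$ and $P\times Z$ be subgroups of $C\leq G$, where $P$ is an elementary abelian $p$-group and $Z$ is cyclic. Suppose that $P\times Z$ normalizes $N$ and meets it trivially. Let $\lambda$ be a real number, and suppose that
\[
|Z|\geq p^{8h^2},\qquad \lambda\geq|Z|^2,\qquad |P|\geq\lambda^{1-1/h}.
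\]
Let $\Delta\subseteq G$, and for $d\in\Delta$ let $C_d$ be a union of at most $\lambda/|P\times Z|$ sets $x(P\times Z)t$ with $x\in N$ and $t\in C$. With $D,D_0$ as in Lemma~\ref{lem:lift}, there is $A\subseteq G$ such that
\[
A^h\supseteq D_0D^{h-1},\qquad
|A|\leq\bigl(1+O(|Z|^{-1/(4h)})\bigr)|\Delta||C|\lambda^{1/h}.
\]
\end{lemma}

\begin{proof}
Let $e_0=|Z|^{1/(4h)}\geq p^{2h}$, and let $a\geq0$ be the largest integer with $e_0p^{ha}|Z|\leq\lambda$. The integer $e=\lceil\lambda/(p^{ha}|Z|)\rceil$ satisfies $e_0\leq e\leq p^he_0+1\leq e_0^2$, so $e^{2h}\leq|Z|$. Since $p^{(h-1)a}\leq|P|$, the group $P\times Z$ contains a subgroup $K=L^{h-1}\times Z$ with $|L|=p^a$. Let $J=NK$, and let $\varphi$ be the projection onto $K$. Each $C_d$ is a union of at most $\lambda/|K|\leq e|L|$ slices $xKt$. Finally $e|L||K|\leq(1+1/e_0)\lambda$, so Lemma~\ref{lem:lift} gives the result.
\end{proof}

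\section{Linear groups}

Here $D$ comes from the shift digraph on linearly independent tuples. It is a linear analogue of the digraphs of Faber, Moore and Chen \cite{FMC}.

\begin{proposition}\label{prop:linear}
Theorem~\ref{thm:classical} holds for the groups $\PSL_n(q)$.
\end{proposition}

\begin{proof}
Let $G=\SL_n(q)$ act on $V$ with basis $e_1,\ldots,e_n$, and let $\kappa\leq q$ be the order of its centre. Define $t=\lfloor n/(10h^2)\rfloor$, and write
\[
n=hm+s,\qquad 2ht\leq s<2ht+h.
\]
For large $n$ one has $m\geq2s$. Let
\[
U=\langle e_1,\ldots,e_{hm}\rangle,\quad
W=\langle e_{hm+1},\ldots,e_{hm+t}\rangle,\quad
U'=\langle e_1,\ldots,e_{n-t}\rangle,
\]
so that $U+W\leq U'$. Let $C$ be the pointwise stabilizer of $U$ in $G$, and define
\[
D=\{g\in G:\ ge_j=e_{j+m}\text{ for }j\leq(h-1)m,\ \ U+gU=V\}.
\]
This is a union of double cosets of $C$; let $\Delta$ be a set of representatives. For $d\in D$, the group $C\cap dCd^{-1}$ fixes $U+dU=V$ pointwise, so $|CdC|=|C|^2$. A coset $gC\subseteq D$ is determined by $m$ vectors. Hence
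\begin{equation}\label{eq:lineardegree}
|\Delta||C|=|D|/|C|\leq q^{mn}.
\end{equation}

Let $\Sigma$ be a set of representatives for the orbits of the centre of $G$ on the nonzero vectors of $V/U'$. With $e^*=e_{(h-1)m+1}$, define
\[
C_d=\{c\in C:cde^*+U'\in\Sigma\}.
\]
Then $D_0=\{g\in D:ge^*+U'\in\Sigma\}$. If $de^*\in U$, the set $C_d$ is empty. Otherwise $|C_d|\leq|C|/\kappa$, because $C$ is transitive on $V\setminus U$.

Let $P$ consist of the elements $1+\theta$, where $\theta:V\to U$ is linear and vanishes on $U+W$. Let $Z\leq\SL(W)$ be a Singer subgroup of order $(q^t-1)/(q-1)$, fixing the other basis vectors. The groups $P$ and $Z$ commute and act trivially on $V/U'$. So each $C_d$ is a union of cosets $(P\times Z)c$. For $\lambda=|C|/\kappa\leq q^{hms+s^2}$, the inequalities $ms-s^2\geq ms/2\geq hmt$ give
\[
\lambda^{1-1/h}\leq q^{hm(s-t)}=|P|.
\]
For large $n$, Lemma~\ref{lem:vector} therefore applies with $N=1$. Counting independent tuples gives $|G:C|=(1+O(q^{-s}))q^{hmn}$. Together with \eqref{eq:lineardegree}, this yields a set $A$ with
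\[
A^h\supseteq D_0D^{h-1},\qquad
|A|\leq\bigl(1+O(q^{-(t-1)/(4h)})\bigr)(|G|/\kappa)^{1/h}.
\]

For $g\in G$, let $v_1,\ldots,v_{2hm}$ be the sequence $e_1,\ldots,e_{hm},ge_1,\ldots,ge_{hm}$. Call $g$ \emph{good} if
\begin{enumerate}[label=(\roman*)]
\item $v_{im+1},\ldots,v_{(i+h)m}$ are linearly independent for $0<i<h$;
\item $v_{im+1},\ldots,v_{(i+h+1)m}$ span $V$ for $0\leq i<h$;
\item $ge_1\notin U'$.
\end{enumerate}
These conditions are unchanged by scalars. After multiplication by a central element, a good $g$ satisfies $ge_1+U'\in\Sigma$. By (i) there are $g_0=1,g_1,\ldots,g_h=g$ in $G$ with $g_ie_j=v_{im+j}$ for $j\leq hm$. By (ii), each $g_i^{-1}g_{i+1}$ lies in $D$. Also $g_1e^*=ge_1$, so $g_1\in D_0$. Thus $g\in A^h$.

If (i) fails for $i$, then $g$ sends a nonzero vector of $\langle e_1,\ldots,e_{im}\rangle$ into $\langle e_{im+1},\ldots,e_{hm}\rangle$. Such elements lie in a set $THT'$, where $H$ is the stabilizer of a nonzero vector and $|T||T'|\leq q^{n-s}$. If (ii) fails for $i$, there is a nonzero functional $\psi$ vanishing on $e_{im+1},\ldots,e_{hm}$ such that $\psi\circ g$ vanishes on $e_1,\ldots,e_{(i+1)m}$. Such elements lie in a set $THT'$, where $H$ is the stabilizer of a nonzero functional and
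\[
|T||T'|\leq q^{2n-(h+1)m}\leq q^{n-s}.
\]
The elements failing (iii) lie in at most $q^{n-t}$ cosets of the stabilizer of $e_1$. In every case $|H|=|G|/(q^n-1)$. Lemma~\ref{lem:rest}, with $\mu=(2q^{-t}|G|)^{1/h}\geq q^n$, shows that all elements that are not good lie in $B^h$ for a set $B$ with
\[
|B|=O(q^{-(t-1)/h})(|G|/\kappa)^{1/h}.
\]
The $h$th power of the image of $A\cup B$ is all of $\PSL_n(q)$. Since $t$ is proportional to $n$, the proposition follows.
\end{proof}

\section{Unipotent factorizations}\label{sec:unipotent}

In this section and the next, $G$ is $\SU_n(q)$, $\Sp_n(q)$ or $\Omega_n^\epsilon(q)$, with $q$ odd in the odd-dimensional orthogonal case, and $n$ is large. Let $V$ be the natural module. Its field $\F$ has order $Q$, where $Q=q^2$ in the unitary case and $Q=q$ otherwise. The form is linear in the first variable and satisfies $(v,u)=\eta\overline{(u,v)}$ with $\eta=\pm1$. Outside the orthogonal case, ``singular'' means isotropic. Standard facts on these groups and their root subgroups can be found in \cite{Carter,Taylor}.

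Define
\[
l=2h,\qquad r=100h,\qquad k=50h^2+h,\qquad\text{so that}\quad 2k=hr+l.
\]
Let $m$ be the largest even integer with $(2k+8)m\leq n$. Choose a decomposition
\[
V=(E_1\oplus E_{k+1})\perp\cdots\perp(E_k\oplus E_{2k})\perp M,
\]
where the $E_a$ are totally singular of dimension $m$. Their indices are read modulo $2k$. Then $8m\leq\dim M\leq9m$. Write
\[
M=(W\oplus W')\perp(Y\oplus Y')\perp M_0,
\]
where $W,W'$ are totally singular of dimension $2m$, and $Y,Y'$ are totally singular of dimension $m$. Thus $\dim M_0\geq2m$. Root subgroups are taken with respect to a standard basis adapted to these decompositions.

For $0\leq j\leq k$, let $V_j$ be the orthogonal complement of $\sum_{a\leq j}(E_a+E_{k+a})$, and let $G_j$ be the pointwise stabilizer of $V_j^\perp$ in $G$. It is the classical group of the same kind on $V_j$. For $j\geq1$, let $R_j$ and $R_j^-$ be the unipotent radicals of the stabilizers of $E_j$ and $E_{k+j}$ in $G_{j-1}$. Then
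\[
U_j=R_1\cdots R_j,\qquad U_j^-=R_j^-\cdots R_1^-
\]
are the unipotent radicals of opposite parabolic subgroups of $G$, and $G_j$ normalizes both. Write $S=G_k$, $U=U_k$ and $U^-=U_k^-$.

The order formulas show that $|G:G_j|$ is $q^{\dim G-\dim G_j}$ up to a factor $1+O(q^{-m})$, where the dimensions are those of the algebraic groups. The Levi subgroup has $j$ blocks of type $\GL_m(Q)$ besides $G_j$. Therefore
\begin{equation}\label{eq:order}
|G|=\bigl(1+O(q^{-m})\bigr)Q^{jm^2}|U_j|^2|G_j|\qquad(0\leq j\leq k).
\end{equation}

Let $\eps_1,\ldots,\eps_k$ be the standard basis of $\Z^k$, and let $\eps_{a+k}=-\eps_a$. Assign the weight $\eps_a$ to $E_a$ and the weight $0$ to $M$. This assigns a weight to every root. Let $N_a$ be generated by the root subgroups whose weights lie in
\[
\Phi_a=\{\eps_a\}\cup\{\eps_a-\eps_b:a<b\leq a+k\}.
\]
Finally, fix a nonzero $f\in E_{k+1}$, and let $\chi(g)$ be the orthogonal projection of $gf$ on $M_0$.

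\begin{lemma}\label{lem:sectors}
The groups $N_a$ are normalized by $S$ and have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some $\dot w\in G$ normalizes $S$ and satisfies $\dot wN_a\dot w^{-1}=N_{a+1}$ for all $a$. The common order $\nu$ of the $N_a$ is at most $Q^{(k+9)m^2}$.
\item For $1\leq j\leq k$, the product $N_{a+1}\cdots N_{a+j}$ is exact and is a subgroup meeting $S$ trivially. Moreover, $U=N_1\cdots N_k$ and $U^-=N_{k+1}\cdots N_{2k}$.
\item Restriction to $E_{a+k}$ followed by projection on $M$ is a surjective $S$-equivariant homomorphism $N_a\to\Hom(E_{a+k},M)$.
\item If $n_a\in N_a$ for $1\leq a\leq k$, then $\chi(n_1\cdots n_k)=\chi(n_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be the signed permutation that shifts the coordinates of $E_a$ to those of $E_{a+1}$ and fixes the coordinates of $M$. It has $m$ sign changes, so it belongs to the Weyl group in every type. Any representative $\dot w\in G$ has the properties in (i). The weights $\eps_1-\eps_b$ with $2\leq b\leq k+1$ each contribute a factor at most $Q^{m^2}$ to $|N_1|$, and the weight $\eps_1$ contributes $Q^{m\dim M}$. This gives the bound for $\nu$.

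The sets $\Phi_1,\ldots,\Phi_k$ partition the positive weights $\eps_a$, $2\eps_a$ and $\eps_a\pm\eps_b$ with $a<b\leq k$. Also $\Phi_{a+k}=-\Phi_a$, and $w$ fixes the roots of weight zero. Hence, for $j\leq k$, the positive roots made negative by $w^{-j}$ are those with weight in $\Phi_1\cup\cdots\cup\Phi_j$. Thus $w^j$ has $j$ times the length of $w$. The usual factorization of the unipotent subgroup attached to $w^j$ gives (ii); see \cite[Chapter~2]{Carter} or \cite[Section~4]{Yang}. Since $N_1=U\cap\dot wU^-\dot w^{-1}$, the group $S$ normalizes every $N_a$.

The group $N_1$ lies in $R_1$. The standard homomorphism $R_1\to\Hom(E_{k+1},V_1)$ maps the group generated by the root subgroups of weight $\eps_1$ onto $\Hom(E_{k+1},M)$. This proves (iii).

Finally, $n_2\cdots n_k$ lies in $\dot wU\dot w^{-1}$, so it maps $f$ into $f+E_2+\cdots+E_k$. The element $n_1$ preserves $E_1+\cdots+E_k$, and (iv) follows.
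\end{proof}

The set $USU^-$ consists of the elements whose block Gaussian elimination has $k$ identity pivots. A preliminary unipotent factor can normalize the pivots, as in \cite{Strang}. By \eqref{eq:order}, only $Q^{m^2}$ choices can be afforded for each pivot. The resulting linear system is square, and over a small field a random square system is singular with probability bounded away from zero. The remedy, familiar from rank-metric codes \cite{Gabidulin}, is to make the system linear over a large extension field.

\begin{lemma}\label{lem:pivot}
For $1\leq j\leq k$ there are a subgroup $X_j\leq G_{j-1}\cap N_{-1}N_0$ of order $Q^{m^2}$ and a subset $T_j\subseteq G_{j-1}$ such that
\[
G_{j-1}=(X_jR_j\cup T_j)\,G_jR_j^-,\qquad
|T_j|\leq2Q^{2-m}|G_{j-1}:G_jR_j^-|.
\]
Moreover, $\chi(xg)=\chi(g)$ for all $x\in X_j$ and $g\in G$.
\end{lemma}

\begin{proof}
Choose bases $e_1,\ldots,e_m$ of $E_j$ and $f_1,\ldots,f_m$ of $E_{k+j}$ with $(f_i,e_{i'})=\delta_{ii'}$. Define
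\[
W_j=\begin{cases}E_{-1}\oplus E_0,&j\leq k-2,\\ W,&j\in\{k-1,k\}.\end{cases}
\]
This is a totally singular $2m$-dimensional subspace of $V_j$. For $b=(b_1,\ldots,b_m)\in W_j^m$, let
\[
\tau(b)v=v+\sum_{i=1}^m\bigl((v,b_i)f_i-\eta(v,f_i)b_i\bigr).
\]
Then $\tau$ is an injective homomorphism from $W_j^m$ to $G_{j-1}$. If $j\leq k-2$, its values are products of root elements of weights $\eps_{-1}-\eps_j$ and $\eps_0-\eps_j$. Otherwise the weight is $\eps_{k+j}\in\{\eps_{-1},\eps_0\}$. Hence $\tau(b)\in N_{-1}N_0$. The image of $\tau(b)-1$ is orthogonal to $M_0$, so $\chi(\tau(b)g)=\chi(g)$. Also
\begin{equation}\label{eq:tau}
(\tau(b)v,e_{i'})=(v,e_{i'})+(v,b_{i'}).
\end{equation}

Let $\mathbb K$ be the extension of $\F$ of degree $m$, and identify $W_j^m$ with $W_j\otimes_\F\mathbb K$. Let $\mathcal B$ be a $\mathbb K$-subspace of dimension $m$. Call $g\in G_{j-1}$ \emph{good} if
\[
\mathcal B\cap\bigl(W_j\cap(gE_{k+j})^\perp\bigr)^m=0.
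\]
This depends only on the coset $gG_jR_j^-$, because $G_jR_j^-$ is the pointwise stabilizer of $E_{k+j}$ in $G_{j-1}$.

Choose $g$ and $\mathcal B$ independently and uniformly at random. The group $G_{j-1}$ is transitive on the nonzero singular vectors of $V_{j-1}$, of which there are at least $Q^{\dim V_{j-1}-2}$. So $g$ sends a given nonzero vector of $E_{k+j}$ into $W_j^\perp$ with probability at most $Q^{2-2m}$. With probability at least $1-Q^{2-m}$ this happens for no such vector. In that case $(W_j\cap(gE_{k+j})^\perp)^m$ is a $\mathbb K$-subspace of dimension $m$. The expected number of its $\mathbb K$-lines contained in $\mathcal B$ is
\[
\frac{|\mathbb K|^m-1}{|\mathbb K|-1}\cdot\frac{|\mathbb K|^m-1}{|\mathbb K|^{2m}-1}\leq\frac1{Q^m-1}.
\]
Hence $\mathcal B$ can be fixed so that the elements that are not good have proportion at most $2Q^{2-m}$. Let $T_j$ represent their cosets, and let $X_j=\tau(\mathcal B)$.

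Suppose that $g$ is good. The additive map $b\mapsto\bigl((gf_i,b_{i'})\bigr)_{i,i'}$ from $\mathcal B$ to the $m\times m$ matrices over $\F$ is injective, and hence bijective. By \eqref{eq:tau}, some $x\in X_j$ satisfies $(xgf_i,e_{i'})=\delta_{ii'}$. The group $R_j$ fixes $E_j$ pointwise and is transitive on the totally singular complements of $E_j^\perp$ in $V_{j-1}$. So some $u\in R_j$ has $uf_i=xgf_i$ for every $i$. Therefore $g\in x^{-1}uG_jR_j^-$.
\end{proof}

\begin{proposition}\label{prop:factor}
There is $X\subseteq N_{-1}N_0$ with $|X|\leq Q^{km^2}$ such that $\chi(xg)=\chi(g)$ for $x\in X$ and $g\in G$, and such that $G\setminus XUSU^-$ is covered by at most $k$ sets $TH_1H_2$, where $H_1,H_2\leq G$ and
\begin{equation}\label{eq:small}
|T|\leq Q^{2mn},\qquad |T||H_1||H_2|=O(Q^{2-m}|G|).
\end{equation}
\end{proposition}

\begin{proof}
Let $X=X_1\cdots X_k$. Since $G_{j-1}$ normalizes $U_{j-1}$, Lemma~\ref{lem:pivot} gives
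\[
U_{j-1}G_{j-1}U_{j-1}^-\subseteq X_jU_jG_jU_j^-\ \cup\ T_jU_{j-1}G_jU_j^-.
\]
Apply this successively, starting from $G=G_0$. The complement of $XUSU^-$ is covered by the sets with
\[
T=X_1\cdots X_{j-1}T_j,\qquad H_1=U_{j-1},\qquad H_2=G_jU_j^-.
\]
Here $|T|\leq Q^{km^2+mn}\leq Q^{2mn}$, and
\[
|T||H_1||H_2|\leq2Q^{2-m}\,Q^{(j-1)m^2}|U_{j-1}|^2|G_{j-1}|.
\]
Now use \eqref{eq:order}.
\end{proof}

\section{Unitary, symplectic and orthogonal groups}

Each of the $h$ positions receives $r$ of the $2k$ groups $N_a$. The remaining $l$ groups, together with $X$ and $S$, form the additional factor.

\begin{proposition}\label{prop:forms}
Theorem~\ref{thm:classical} holds for the unitary, symplectic and orthogonal groups.
\end{proposition}

\begin{proof}
Odd-dimensional orthogonal groups in characteristic $2$ are isomorphic to symplectic groups. It therefore suffices to treat the quotient of a group $G$ as in Section~\ref{sec:unipotent} by its centre. Let $\kappa\leq Q$ be the order of the centre. Define
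\[
C=N_{-1}N_0N_1\cdots N_lS,\qquad N'=N_{l+1}\cdots N_{r-2},\qquad \sigma=\dot w^r.
\]
By Lemma~\ref{lem:sectors}, $C$ and $N'$ are subgroups, with $|C|=\nu^{l+2}|S|$ and $|N'|=\nu^{r-l-2}$. Let $\Delta$ consist of the elements $u\sigma$, where $u$ runs through representatives of the orbits of $S$ on $N'$ under conjugation. Since $\sigma$ normalizes $S$,
\[
D=\bigcup_{d\in\Delta}CdC=CN'\sigma C.
\]

At most $Q^{18\rho m}$ elements $s\in S$ have $\operatorname{rank}(s-1)=\rho$. By Lemma~\ref{lem:sectors}(iii), each of them centralizes a proportion at most $Q^{-\rho m}$ of every $N_a$. The exact product $N'$ has at least $19$ factors, all normalized by $S$. The orbit-counting lemma therefore gives
\[
|\Delta|\leq\frac{|N'|}{|S|}\sum_{\rho\geq0}Q^{-\rho m},
\]
and so
\begin{equation}\label{eq:degree}
|\Delta||C|\leq\bigl(1+O(Q^{-m})\bigr)\nu^r.
\end{equation}

Let $\Sigma$ represent the orbits of the centre of $G$ on $M_0\setminus\{0\}$, and define
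\[
\Theta=\{g\in N_1\cdots N_lS:\chi(g)\in\Sigma\},\qquad C_d=X\Theta\quad(d\in\Delta).
\]
Since $S$ fixes $f$, one has $\Theta S=\Theta$, and hence $D_0=X\Theta N'\sigma C$. Parts (iii) and (iv) of Lemma~\ref{lem:sectors} show that $\chi$ is equidistributed on $N_1\cdots N_lS$. Thus
\[
|X||\Theta|\leq\lambda,\qquad\text{where}\quad\lambda=Q^{km^2}\nu^l|S|/\kappa.
\]

Let $P\leq N_1\cdots N_l$ be generated by the root subgroups of weights $\eps_a-\eps_b$ with $1\leq a\leq l<b\leq k-2$. It is elementary abelian of order $Q^{l(k-l-2)m^2}$. Let $Z\leq S$ be a Singer subgroup of $\SL(Y)$, of order $(Q^m-1)/(Q-1)$, acting dually on $Y'$ and trivially on $(Y\oplus Y')^\perp$. The groups $P$ and $Z$ commute. They fix $M_0$ pointwise, so left multiplication by $P\times Z$ preserves $\chi$ and $\Theta$. Hence $C_d$ is a union of at most $\lambda/|P\times Z|$ sets $x(P\times Z)t$ with $x\in N$, where $N=N_{-1}N_0$.

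The group $P\times Z$ meets $N$ trivially by Lemma~\ref{lem:sectors}(ii), and $Z$ normalizes $N$. A root subgroup of $N$ can fail to commute with a root subgroup of $P$ of weight $\eps_a-\eps_b$ only if its weight is $\eps_i-\eps_a$ with $i\in\{-1,0\}$. The commutator then has weight $\eps_i-\eps_b\in\Phi_i$. So $P$ also normalizes $N$.

Since $|S|\leq Q^{81m^2}$, one has $\lambda\leq Q^{((l+1)k+9l+81)m^2}$. The choices $l=2h$ and $k\geq4h^2+22h+81$ give
\[
(1-1/h)\bigl((l+1)k+9l+81\bigr)\leq(2h-1)k+18h+81\leq l(k-l-2).
\]
Thus $|P|\geq\lambda^{1-1/h}$. The other two numerical hypotheses of Lemma~\ref{lem:vector} hold for large $n$. Also $\nu^{hr+l}=\nu^{2k}=|U|^2$. That lemma, with \eqref{eq:degree} and \eqref{eq:order}, now gives a set $A$ such that $A^h\supseteq D_0D^{h-1}$ and
\[
|A|\leq\bigl(1+O(q^{-(m-1)/(4h)})\bigr)(|G|/\kappa)^{1/h}.
\]

Since $\sigma C\sigma^{-1}=N_{r-1}\cdots N_{r+l}S$, the set $N'\sigma C$ contains $N_{l+1}\cdots N_{r+l}\,\sigma$. Consequently
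\[
A^h\supseteq X\Theta\,(N_{l+1}\cdots N_{r+l}\,\sigma)^h=X\Theta N_{l+1}\cdots N_{2k}\,\sigma^h.
\]
Let $g=xn_1\cdots n_ksu^-\in XUSU^-$, with $n_a\in N_a$. The group $SU^-$ fixes $f$, so $\chi(g)=\chi(n_1)=\chi(n_1\cdots n_ls)$. If $\chi(g)\in\Sigma$, then $n_1\cdots n_ls\in\Theta$. Since $s$ normalizes each $N_a$, it follows that $g\sigma^h\in A^h$.

Let $E$ be the union of $G\setminus XUSU^-$ and $\{g:\chi(g)=0\}$. The second set consists of at most $Q^{n-2m}$ cosets of the stabilizer of $f$, which has index at least $Q^{n-2}$. By Proposition~\ref{prop:factor}, $E$ is therefore covered by $k+1$ sets satisfying \eqref{eq:small}. For large $n$,
\[
(Q^{2-m}|G|)^{1/h}\geq Q^{n^2/(4h)}\geq Q^{2mn}.
\]
Lemma~\ref{lem:rest}, with $T'=\{\sigma^h\}$, gives a set $B$ such that
\[
B^h\supseteq E\sigma^h,\qquad |B|=O(Q^{-(m-3)/h})(|G|/\kappa)^{1/h}.
\]
Every element of $G$ has a central multiple $g$ with $\chi(g)\in\Sigma\cup\{0\}$, and then $g\sigma^h\in A^h\cup B^h$. So the $h$th power of the image of $A\cup B$ is the whole simple quotient. Since $m$ is proportional to $n$, the proposition follows.
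\end{proof}

\section{Alternating groups}

Let $\Sym_i$ be the symmetric group on $\{1,\ldots,i\}$, and let
\[
X_i=\{1\}\cup\{(i\ a):a<i\}.
\]
The product $\Sym_n=X_2\cdots X_n$ is exact. The set $X_i$ is invariant under conjugation by $\Sym_{i-1}$, so it commutes with every subset of that group. This is the commutativity of the Jucys--Murphy elements \cite{Jucys}. The sets $X_i$ will be modified slightly so that they fall into $h$ conjugate families.

Let $m\equiv n\pmod{2h}$. For $j=m,m+2h,\ldots,n-2h$, call $I_j=\{j+1,\ldots,j+2h\}$ a \emph{block}. Let $\sigma$ fix $1,\ldots,m$ and act on each block as the cycle
\[
(j+1\ \ j+3\ \ \cdots\ \ j+2h-1\ \ j+2\ \ j+4\ \ \cdots\ \ j+2h).
\]
Define a tournament on $I_j$ by $i\to\sigma^a(i)$ for $1\leq a<h$, together with $i\to\sigma^h(i)=i+1$ when $i-j$ is odd. For $i\in I_j$, let
\[
Y_i=\{1\}\cup\{(i\ a):a\leq j\}\cup\{(i\ i'):i\to i'\}.
\]
These sets are invariant under conjugation by $\Sym_j$, and
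\begin{equation}\label{eq:rotate}
\sigma^aY_{j+1}\sigma^{-a}=Y_{j+2a+1},\qquad
\sigma^aY_{j+2}\sigma^{-a}=Y_{j+2a+2}\qquad(0\leq a<h).
\end{equation}
Write $T_j=X_{j+1}\cdots X_{j+2h}$ and $T_j'=Y_{j+1}\cdots Y_{j+2h}$.

\begin{lemma}\label{lem:tournament}
One has $\prod_{i\in I_j}|Y_i|=(1+O(j^{-2}))|T_j|$ and $|T_j\setminus T_j'|=O(j^{-2})|T_j|$.
\end{lemma}

\begin{proof}
The numbers $|X_i|$ and $|Y_i|$ for $i\in I_j$ are all $j+O(1)$, and the two families have the same sum. This gives the first assertion.

Consider a word $x_{j+1}\cdots x_{j+2h}$ with $x_i\in X_i$. Call a factor \emph{internal} if it transposes two points of $I_j$. A word with no internal factor lies in $T_j'$. Suppose next that $x_i=(i\ i')$ is the only internal factor, and that all other factors are transpositions $x_t=(t\ a_t)$ with distinct $a_t\leq j$. If $i\to i'$, the word lies in $T_j'$. If $i'\to i$, use the identity
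\[
(i'\ a_{i'})(i\ i')=(i\ i')(i\ a_{i'}).
\]
The other factors commute with all three transpositions in it. So $x_{i'}$ may be replaced by $(i\ i')\in Y_{i'}$ and $x_i$ by $(i\ a_{i'})\in Y_i$, and the word again lies in $T_j'$. Only $O(j^{2h-2})$ words remain.
\end{proof}

\begin{lemma}\label{lem:alt-rest}
Let $E=\Sym_n\setminus\Sym_m\prod_jT_j'$. If $n$ is large in terms of $h$ and $m$, then $E\subseteq B^h$ for some $B\subseteq\Sym_n$ with $|B|=O((n!/m)^{1/h})$.
\end{lemma}

\begin{proof}
Divide the blocks into at most $8h$ runs of consecutive blocks, each containing at most $n/(4h)$ points. Fix a run, and let $I$ be its set of points. Let $F$ consist of the elements of $\prod_{I_j\subseteq I}T_j$ having a component in some $T_j\setminus T_j'$. By Lemma~\ref{lem:tournament}, $|F|\leq(c_1/m)\prod_{i\in I}i$ for a constant $c_1>0$. The set $F$ is invariant under conjugation by the symmetric group on the points preceding $I$. Hence $F$ and the sets $X_i$ with $i\notin I$ commute in pairs. Since $E$ is covered by the products $F\prod_{i\notin I}X_i$, it suffices to treat one of them.

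Let $\mu=(c_1n!/m)^{1/h}$. The indices outside $I$ will be divided into $h$ classes. For each of the classes $2,\ldots,h$, reserve $\lceil\log_2n\rceil$ pairs $\{i,2i\}$ with $n/4<i\leq n/2$, all disjoint from each other and from $I$. Fill these classes in turn. Begin with the smaller member of each reserved pair, and add unreserved indices for as long as the product of the class stays at most $\mu$. Unless the unreserved indices run out, this product exceeds $\mu/n$. Exchanging some reserved indices $i$ for $2i$ then brings it into $(\mu/2,\mu]$.

Put all unused indices in class $1$, and multiply the corresponding sets $X_i$ by $F$. If the unreserved indices did not run out, this product has size at most $\mu^h/(\mu/2)^{h-1}=O(\mu)$. If they did, its size is at most $n^{n/(4h)+O(\log n)}\leq\mu$. Thus $F\prod_{i\notin I}X_i$ is a product of $h$ sets of size $O(\mu)$. Let $B$ be the union of these sets over all runs.
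\end{proof}

\begin{proposition}\label{prop:alt}
If $G=\Alt_n$ or $G=\Sym_n$, then $b_h(G)=(1+o(1))|G|^{1/h}$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Fix a large $m_0$, and choose $m\equiv n\pmod{2h}$ with $m_0\leq m<m_0+2h$. Terms $o(1)$ refer to $n\to\infty$ with $m_0$ fixed. Let $\tau=(1\ 2)$. Inserting $\tau\tau$ between consecutive factors where necessary shows that
\begin{equation}\label{eq:parity}
G\cap B^h\subseteq\bigl(G\cap\{1,\tau\}B\{1,\tau\}\bigr)^h\qquad(B\subseteq\Sym_n).
\end{equation}
Define
\[
C=G\cap\Sym_m,\qquad Y=\prod_jY_{j+1}Y_{j+2},\qquad D=G\cap\Sym_mY\sigma.
\]
The sets belonging to different blocks commute with each other and with $\Sym_m$. So \eqref{eq:rotate} and \eqref{eq:parity} give
\begin{equation}\label{eq:altcover}
D^h\supseteq G\cap\Sym_m\Bigl(\prod_jT_j'\Bigr)\sigma^h=G\setminus E\sigma^h.
\end{equation}

Let $y=\prod_j|Y_{j+1}||Y_{j+2}|$. By Lemma~\ref{lem:tournament}, $y^h=(1+O(1/m))|G:C|$. The group $C$ acts by conjugation on the Cartesian product of all the sets $Y_{j+1}$ and $Y_{j+2}$. A nonidentity element moves at least two points, so it fixes a proportion at most
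\[
\prod_j\Bigl(1-\frac2{j+2h}\Bigr)=o(1)
\]
of the tuples. There are thus $(1+o(1))y/|C|$ orbits. A tuple with product $u$ determines the coset $G\cap\Sym_mu\sigma$ of $C$, and conjugate tuples determine the same double coset. Therefore $D=\bigcup_{d\in\Delta}CdC$ for a set $\Delta$ with $|\Delta||C|\leq(1+o(1))y$.

Choose $4h(h+1)$ distinct primes in $[\sqrt m,2\sqrt m]$, and let $Z\leq\Alt_m$ be generated by a product of disjoint cycles of these lengths. Then $m^{2h(h+1)}\leq|Z|\leq m^{O(1)}$. Let $a$ be maximal subject to $m|\Alt_a|^h|Z|\leq|C|$, and let $L=\Alt_a$. Stirling's formula gives $a/m\to1/h$ as $m\to\infty$. For large $m_0$, the group $K=L^{h-1}\times Z$ therefore embeds in $C$, with its factors acting on disjoint sets. The integer
\[
e=\bigl\lceil|C|/(|L|^h|Z|)\bigr\rceil
\]
satisfies $m\leq e\leq m^{h+1}$. Hence $e^{2h}\leq|Z|$ and $|C|\leq e|L||K|\leq(1+1/m)|C|$.

Apply Lemma~\ref{lem:lift} with $J=K$, with $\varphi$ the identity, and with every $C_d=C$. It gives $A\subseteq G$ such that
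\[
A^h\supseteq D^h,\qquad |A|\leq\bigl(1+O(1/m)+o(1)\bigr)|G|^{1/h}.
\]
By \eqref{eq:altcover}, only $G\cap E\sigma^h$ remains. Take $B$ from Lemma~\ref{lem:alt-rest} and apply \eqref{eq:parity} to $B\cup B\sigma^h$. This covers the remainder with $O(m^{-1/h})|G|^{1/h}$ further elements of $G$. Letting $n\to\infty$ and then $m_0\to\infty$ proves the upper bound. The lower bound is the counting bound.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Combine Propositions~\ref{prop:linear} and~\ref{prop:forms}, taking the smaller value of $c$ and the larger value of $n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every finite group satisfies $b_h(G)\geq|G|^{1/h}$. Proposition~\ref{prop:alt} gives the matching upper bound for alternating groups. Let $r_0=\max\{9,n_0\}$. A simple group of Lie type of rank at least $r_0$ is classical, of some dimension $n\geq n_0$ over some field $\F_q$. As $|G|\to\infty$ one has $q^n\to\infty$, so Theorem~\ref{thm:classical} gives the upper bound for these groups.
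\end{proof}

\end{document}
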